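\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\duw}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A short proof of the strong continuity of non-convex sweeping processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krej\v c\'\i, Monteiro and Recupero proved that the solution of a sweeping process with a smooth non-convex constraint depends continuously on the data in $W^{1,1}$. We deduce this from the fact that the velocity is either zero or an explicit sliding velocity. For such two-valued functions, a single pointwise inequality turns weak convergence into strong convergence. We also give condensed proofs of their local Lipschitz estimate and of its application to the state-dependent problem.
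\end{abstract}

\section*{Introduction}

Consider a real Hilbert space $X$, a real Banach space $W$ of parameters, and the sets
$$
Z(w)=\{x\in X: G(x,w)\le 1\},\qquad w\in W,
$$
defined by a function $G:X\times W\to\mathbb R$. By \emph{data} we mean a triple $u\in W^{1,1}(0,T;X)$, $w\in W^{1,1}(0,T;W)$, $x^0\in Z(w(0))$. For a fixed $r>0$, a \emph{solution} is a function $\xi\in W^{1,1}(0,T;X)$ such that
\begin{align}
& x(t):=u(t)-\xi(t)\in Z(w(t))\quad\text{for all }t\in[0,T],\qquad x(0)=x^0,\label{p1}\\
& \scal{\dot\xi(t),z-x(t)}\le\frac{|\dot\xi(t)|}{2r}\,|z-x(t)|^2\quad\text{for a.\,e. $t$ and all }z\in Z(w(t)).\label{p2}
\end{align}
This is the prox-regular version of Moreau's sweeping process \cite{mor}.

The main result of Krej\v c\'\i, Monteiro and Recupero \cite{kmr} has two parts. The solution depends continuously on the data in the $W^{1,1}$-norm \cite[Theorem 2.6]{kmr}, and the dependence is locally Lipschitz when $G$ has bounded Lipschitz gradients \cite[Theorem 3.4, Corollary 3.5]{kmr}. Their proof of continuity constructs a corrector $s$ with $|\dot u+s-2\dot\xi|=|\dot u+s|$ and applies a convergence criterion in $L^1(0,T;X)$ to this identity. The corrector involves the distance to $\partial Z(w)$, whose continuity is obtained from a projection theorem and a comparison of Hausdorff distances between sets and between their boundaries. Uniform convergence of the solutions is taken from the theory for regulated inputs in \cite{reg}. Later, Kopfov\'a and Recupero \cite{kr} used the same identity, with $s=0$, to treat nonsmooth prox-regular constraints of constant shape. That result does not allow a parameter $w$.

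The proof below needs no corrector, no projection and no distance to the boundary. At almost every time, $\dot\xi$ equals either $0$ or a vector $F$ which is an explicit function of $x,w,\dot u,\dot w$. If the data converge, then the solutions converge uniformly by Gronwall's lemma. Hence the velocities converge weakly and, for $G$ of class $C^1$, the vectors $F$ converge strongly. On the segment $[0,F]$, the distance from an endpoint is an \emph{affine} function, so weak convergence to an endpoint is strong convergence.

This last step is an elementary case of the extreme point principle of Olech, Tartar and Visintin, see \cite{vis}, and \cite{rze} for its use in differential inclusions. We prove the case we need directly. The formula for $F$ is also known: it serves for the Lipschitz estimate in \cite[Lemma 3.2]{kmr}. The simplification consists in combining the two. For the Lipschitz estimate and the state-dependent problem we claim no new idea. There we shorten the argument of \cite{kmr}, which goes back to Brokate, Krej\v c\'\i\ and Schnabel \cite{bks} in the convex case.

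Section \ref{sub} contains the hypotheses and two lemmas. In Section \ref{str} we prove strong continuity when $\nabla_xG$ is jointly continuous in $(x,w)$. This is the setting announced in the introduction of \cite{kmr} and used there to pass to the limit in the corrector. The formal hypotheses of \cite[Theorem 2.6]{kmr} do not imply joint continuity, so we remove it in Section \ref{sep}. Section \ref{lip} gives the Lipschitz estimate, and Section \ref{imp} treats existence and the state-dependent problem. No result on sweeping processes is used before Section \ref{imp}.

\section{Sublevel constraints}\label{sub}

Gradients are understood in the G\^ateaux sense, and $\duw{\cdot,\cdot}$ is the duality between $W'$ and $W$. Put $\Sigma=\{(x,w):G(x,w)=1\}$.

\begin{hyp}\label{h1}
The function $G$ is locally Lipschitz, $\nabla_xG(x,w)$ exists for $x\in Z(w)$, and $\nabla_wG:X\times W\to W'$ exists and is continuous. There are $c,\lambda,L>0$ such that
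\begin{itemize}
\item[{\rm (i)}] $|\nabla_xG|\ge c$ on $\Sigma$;
\item[{\rm (ii)}] for each fixed $w$, the map $\nabla_xG(\cdot,w)$ is continuous on $Z(w)$;
\item[{\rm (iii)}] $\scal{\nabla_xG(x,w)-\nabla_xG(z,w),x-z}\ge-\lambda|x-z|^2$ for $(x,w)\in\Sigma$, $z\in Z(w)$;
\item[{\rm (iv)}] $|G(x,w)-G(x,w')|\le L|w-w'|_W$ for all $x,w,w'$.
\end{itemize}
\end{hyp}

These conditions follow from the assumptions of \cite[Theorem 2.6]{kmr}, where (ii) is imposed with a modulus of continuity depending on $w$. We do not need the coercivity condition \cite[Hypothesis 2.1\,(v)]{kmr}. On $\Sigma$ we write $\nu=\nabla_xG/|\nabla_xG|$.

If a curve $(x(\cdot),w(\cdot))$ is differentiable at $t$ and $x(t)\in Z(w(t))$, then at this time
\begin{equation}\label{chain}
\ddt G(x,w)=\scal{\nabla_xG(x,w),\dot x}+\duw{\nabla_wG(x,w),\dot w}.
\end{equation}
Indeed, as $G$ is locally Lipschitz, we may replace the curve by its tangent line. We then vary $x$ first and $w$ second, using the continuity of $\nabla_wG$.

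The first lemma is a standard application of Ekeland's principle \cite{eke}: if $\phi$ is bounded and continuous on a nonempty complete metric space $(S,d)$ and $\ve>0$, then some $\sigma\in S$ satisfies $\phi\le\phi(\sigma)+\ve\, d(\cdot,\sigma)$ on $S$.

\begin{lemma}\label{lh}
Under Hypothesis \ref{h1}, $\dist(y,Z(w'))\le (L/c)|w-w'|_W$ for all $w,w'\in W$ and $y\in Z(w)$.
\end{lemma}

\begin{proof}
Fix $\kappa>(L/c)|w-w'|_W$ and put $w_\tau=w+\tau(w'-w)$. The set
$$
S=\{(z,\tau)\in X\times[0,1]:\ z\in Z(w_\tau),\ |z-y|\le\kappa\tau\}
$$
is closed and contains $(y,0)$. If $(z,\tau)\in S$ and $\tau<1$, then $(z-h\kappa e,\tau+h)\in S$ for small $h>0$. Here we take $e=0$ if $G(z,w_\tau)<1$. Otherwise we take $e=\nu(z,w_\tau)$ and note that
$$
G(z-h\kappa e,w_{\tau+h})\le 1-h\kappa c+hL|w-w'|_W+o(h).
$$
Ekeland's principle, with $\phi=\tau$, $\ve=1/(2+\kappa)$ and the sum metric, therefore yields a point of $S$ with $\tau=1$. Thus $\dist(y,Z(w'))\le\kappa$.
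\end{proof}

With a solution of \eqref{p1}--\eqref{p2} we associate the following functions of time:
\begin{equation}\label{not}
q=G(x,w),\qquad p=\nabla_xG(x,w),\qquad B=\scal{p,\dot u}+\duw{\nabla_wG(x,w),\dot w}.
\end{equation}
When the solution carries an index, so do $x,q,p,B$.

\begin{lemma}\label{lv}
Under Hypothesis \ref{h1}, every solution satisfies almost everywhere
\begin{equation}\label{vel}
\dot q=B-\scal{p,\dot\xi},\qquad
\dot\xi=\begin{cases}0&\text{if }q<1,\\ Bp/|p|^2&\text{if }q=1,\end{cases}
\end{equation}
with $B\ge0$ in the second case. In particular,
\begin{equation}\label{speed}
|\dot\xi|\le|\dot u|+(L/c)|\dot w|_W\quad\text{a.\,e.}
\end{equation}
\end{lemma}

\begin{proof}
The function $q$ is absolutely continuous, and the first identity is \eqref{chain}. Fix $t\in(0,T)$ at which this identity and \eqref{p2} hold. If $x+sh\in Z(w)$ for all small $s>0$, then \eqref{p2} gives $\scal{\dot\xi,h}\le0$. When $q(t)<1$, every $h$ is allowed, so $\dot\xi=0$. When $q(t)=1$, every $h$ with $\scal{p,h}<0$ is allowed, so $\dot\xi$ is a nonnegative multiple of $p$. In this case $q$ has a maximum at $t$, and $\dot q(t)=0$ determines the multiple. Finally, \eqref{speed} follows from (i) and (iv).
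\end{proof}

\section{Strong continuity}\label{str}

\begin{theorem}\label{t1}
Assume Hypothesis \ref{h1}. For $n\ge0$, let $\xi_n$ solve \eqref{p1}--\eqref{p2} with data $(u_n,w_n,x_n^0)$. If $u_n\to u_0$ in $W^{1,1}(0,T;X)$, $w_n\to w_0$ in $W^{1,1}(0,T;W)$ and $x_n^0\to x_0^0$ in $X$, then $\xi_n\to\xi_0$ in $W^{1,1}(0,T;X)$.
\end{theorem}

The key to the proof is part (b) of the next lemma.

\begin{lemma}\label{le}
Let $J$ be a compact interval and let $f_n\in W^{1,1}(J;X)$, $n\ge0$. Suppose that $f_n\to f_0$ pointwise and $|\dot f_n|\le m$ a.\,e. for some $m\in L^1(J)$.
\begin{itemize}
\item[{\rm (a)}] We have $\int_J\scal{\dot f_n-\dot f_0,e}\dd t\to0$ for every $e\in L^\infty(J;X)$.
\item[{\rm (b)}] If $\dot f_n(t)\in\{0,F_n(t)\}$ a.\,e. for all $n\ge0$, and $F_n\to F_0$ in $L^1(J;X)$, then $\dot f_n\to\dot f_0$ in $L^1(J;X)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is clear for step functions. A general $e$ is the a.\,e. limit of uniformly bounded step functions $e_j$, and replacing $e$ by $e_j$ changes the integral by at most $2\int_Jm|e-e_j|\dd t$, which tends to $0$.

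For (b), put $e=(F_0-2\dot f_0)/|F_0|$, with $e=0$ where $F_0=0$. Then $|e|\le1$. At almost every time, the function $v\mapsto|v-\dot f_0|-\scal{v-\dot f_0,e}$ is $2$-Lipschitz on $X$ and vanishes at both $v=0$ and $v=F_0$. Consequently
\begin{equation}\label{key}
|\dot f_n-\dot f_0|\le\scal{\dot f_n-\dot f_0,e}+2|F_n-F_0|.
\end{equation}
Integrate and use (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} for jointly continuous $\nabla_xG$]
It suffices to show that every subsequence has a further subsequence along which the conclusion holds. By \eqref{speed}, we may therefore assume that $\dot u_n\to\dot u_0$ and $\dot w_n\to\dot w_0$ a.\,e., and that one function $m\in L^1(0,T)$ bounds all of $|\dot u_n|$, $|\dot w_n|_W$, $|\dot\xi_n|$.

\emph{Step 1.} By Lemma \ref{lh}, there are numbers $\rho_n\to0$ such that the Hausdorff distance between $E_n(t):=u_n(t)-Z(w_n(t))$ and $E_0(t)$ is less than $\rho_n$ for all $t$. Inequality \eqref{p2} implies
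$$
\scal{\dot\xi_n,\xi_n-\zeta}\le\frac m{2r}|\xi_n-\zeta|^2\qquad\text{for }\zeta\in E_n(t).
$$
Choose $\zeta$ within $\rho_n$ of $\xi_0(t)$, do the same with the indices $n$ and $0$ exchanged, and add. This gives
$$
\frac12\ddt|\xi_n-\xi_0|^2\le 2m\Big(\rho_n+\frac{\rho_n^2+|\xi_n-\xi_0|^2}{r}\Big).
$$
By Gronwall's lemma, $\xi_n\to\xi_0$ and $x_n\to x_0$ uniformly.

\emph{Step 2.} By \eqref{vel}, $\dot\xi_n\in\{0,F_n\}$ a.\,e., where
$$
F_n=\frac{B_np_n}{\max\{c,|p_n|\}^2}.
$$
We have $|F_n|\le(1+L/c)m$, and $F_n\to F_0$ a.\,e. by the continuity of the gradients. So $F_n\to F_0$ in $L^1(0,T;X)$, and Lemma \ref{le}\,(b) applies.
\end{proof}

\section{Gradients that are not jointly continuous}\label{sep}

Joint continuity was used only in Step 2. Without it, we evaluate the gradients in $F_n$ at a boundary point near $x_n$. The two lemmas that prepare this use the following observation.
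\begin{itemize}
\item[$(*)$] A continuous real function on an interval which has a positive derivative at each of its zeros has at most one zero.
\end{itemize}
Indeed, its zeros are isolated, and it would have to change sign between two consecutive ones. The first lemma is a one-sided variant of the classical argument for the convergence of gradients of convex functions.

\begin{lemma}\label{ln}
Under Hypothesis \ref{h1}, for $(y,v)\in\Sigma$ and $z\in Z(v)$ we have
\begin{equation}\label{semi}
\scal{\nabla_xG(y,v),z-y}\le G(z,v)-1+\lambda|z-y|^2.
\end{equation}
Moreover, on $\Sigma$ the function $|\nabla_xG|$ is lower semicontinuous and $\nu$ is continuous.
\end{lemma}

\begin{proof}
By (i) and approximation, we may assume $G(z,v)<1$. Let $\tau_0$ be the last zero in $[0,1]$ of $\phi(\tau)=G(y+\tau(z-y),v)-1$. Some $\tau\in(\tau_0,1)$ satisfies $\phi'(\tau)=\phi(1)/(1-\tau_0)\le\phi(1)$. Since $\phi(\tau)<0$, condition (iii) gives $\phi'(0)\le\phi'(\tau)+\lambda|z-y|^2$. This proves \eqref{semi}.

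Now let $(y_j,v_j)\to(y,v)$ in $\Sigma$, with unit normals $\nu_j$ and $\nu$. For small $s>0$, the point $y-s\nu$ belongs to $Z(v_j)$ for all large $j$. Hence \eqref{semi} yields
$$
\liminf_{j\to\infty}|\nabla_xG(y_j,v_j)|\ge\frac{1-G(y-s\nu,v)}{s}-\lambda s,
$$
and the right-hand side tends to $|\nabla_xG(y,v)|$ as $s\to0$.

Suppose that $h_j=\nu_j-\nu$ does not tend to $0$. Along a subsequence,
$$
\scal{\nu_j,h_j}=-\scal{\nu,h_j}=|h_j|^2/2\ge\ve>0.
$$
By (ii), there is $s_0>0$, independent of $j$, such that $(*)$ applies to $s\mapsto1-G(y+sh_j,v)$ on $[0,s_0]$. Thus $y+sh_j\in Z(v)$ for $0<s\le s_0$. For each such $s$, Lemma \ref{lh} provides $z_j\in Z(v_j)$ with $z_j-y_j-sh_j\to0$. By \eqref{semi}, $\scal{\nu_j,z_j-y_j}\le(\lambda/c)|z_j-y_j|^2$. In the limit $s\ve\le4\lambda s^2/c$, which is false for small $s$.
\end{proof}

\begin{lemma}\label{lr}
Under Hypothesis \ref{h1}, each $(x_*,w_*)\in\Sigma$ has a neighborhood $N$ in $X\times W$ and a Lipschitz map $\Pi:N\to X$ such that $(\Pi(x,w),w)\in\Sigma$ on $N$ and $\Pi(x,w)=x$ on $N\cap\Sigma$.
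\end{lemma}

\begin{proof}
Put $e=\nu(x_*,w_*)$. By Lemma \ref{ln}, there is an open ball $U$ about $(x_*,w_*)$ such that $\scal{\nabla_xG,e}\ge c/2$ on $U\cap\Sigma$ and $G$ is Lipschitz on $U$, say with constant $K$ for the sum norm. For small $s>0$ we have $G(x_*-se,w_*)<1<G(x_*+se,w_*)$. So for every $(x,w)$ in a neighborhood $N\subset U$ there is $\sigma\in\mathbb R$ with $(x+\sigma e,w)\in U\cap\Sigma$.

If two points of $U\cap\Sigma$ differ by $(se+h,k)$ with $s\ge0$, then $cs/2\le K(|h|+|k|_W)$. Otherwise, by \eqref{chain}, the function $G-1$ would violate $(*)$ on the segment joining them. Hence $\sigma=\sigma(x,w)$ is unique and Lipschitz, and we put $\Pi(x,w)=x+\sigma(x,w)e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} in general]
We keep the subsequence and Step 1. By compactness, it suffices to prove $\dot\xi_n\to\dot\xi_0$ in $L^1(J;X)$ on a small relative neighborhood $J$ of each $t_*\in[0,T]$. If $q_0(t_*)<1$, then $\dot\xi_n=\dot\xi_0=0$ on such a $J$ for large $n$.

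Otherwise apply Lemma \ref{lr} at $(x_0(t_*),w_0(t_*))$. After discarding finitely many $n\ge1$, the curves $y_n=\Pi(x_n,w_n)$ are defined on a common interval $J$. They are absolutely continuous, $|\dot y_n|\le Cm$ for a constant $C$, and $y_n\to y_0$ uniformly. Put
$$
\nu_n=\nu(y_n,w_n),\qquad\alpha_n=|\nabla_xG(y_n,w_n)|^{-1},\qquad\beta_n=\duw{\nabla_wG(y_n,w_n),\dot w_n}.
$$
Since $y_n=x_n$ wherever $q_n=1$, formula \eqref{vel} gives $\dot\xi_n\in\{0,F_n\}$ with
$$
F_n=(\scal{\nu_n,\dot u_n}+\alpha_n\beta_n)\,\nu_n.
$$
By Lemma \ref{ln}, these functions are measurable, and $\nu_n\to\nu_0$, $(\alpha_n-\alpha_0)^+\to0$ pointwise. Also $0<\alpha_n\le1/c$ and $\beta_n\to\beta_0$ in $L^1(J)$. Differentiating $G(y_n,w_n)=1$, we get $\alpha_n\beta_n=-\scal{\nu_n,\dot y_n}$. Hence, by dominated convergence and Lemma \ref{le}\,(a),
$$
\int_J(\alpha_n-\alpha_0)|\beta_0|\dd t=-\int_J\scal{\dot y_n-\dot y_0,\nu_0}\operatorname{sign}\beta_0\dd t+o(1)\to0.
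$$
The integral of $(\alpha_n-\alpha_0)^+|\beta_0|$ also tends to $0$, by dominated convergence. As in Scheff\'e's lemma, the identity $|s|=2s^+-s$ now gives $\int_J|\alpha_n-\alpha_0||\beta_0|\dd t\to0$. Thus $F_n\to F_0$ in $L^1(J;X)$, and Lemma \ref{le}\,(b) applies.
\end{proof}

\begin{remark}
Joint continuity can indeed fail. Let $X=W=\mathbb R$ and $G(x,w)=\exp(x)+x\exp(-x^2/\sin^4w)$, with the last term read as $0$ when $\sin w=0$. Then $Z(w)=(-\infty,0]$, $|\nabla_wG|\le C|\sin2w|$, and $\nabla_xG(z,w)\le\nabla_xG(0,w)$ for $z\le0$. Hypothesis \ref{h1} and the assumptions of \cite[Theorem 2.6]{kmr} hold, but $\nabla_xG(0,w)$ equals $1$ if $\sin w=0$ and $2$ otherwise.
\end{remark}

\section{The Lipschitz estimate}\label{lip}

This section uses only Lemma \ref{lv}.

\begin{hyp}\label{h2}
Hypothesis \ref{h1} holds. The gradients $\nabla_xG$, $\nabla_wG$ exist on $X\times W$, are bounded by $K_0$, $K_1$, and are Lipschitz with constants $C_0$, $C_1$, respectively, for the norm $|x|+|w|_W$. We take $L=K_1$.
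\end{hyp}

For two solutions we write $\Delta\xi=\xi_1-\xi_2$, and likewise for the other quantities.

\begin{theorem}\label{t2}
Assume Hypothesis \ref{h2}, and let $\xi_i$ solve \eqref{p1}--\eqref{p2} with data $(u_i,w_i,x_i^0)$, $i=1,2$. Put $\ell=2C_0|\dot u_1|+(C_1+C_0K_1/c)|\dot w_1|_W$. Then almost everywhere
\begin{equation}\label{est}
c|\Delta\dot\xi|+\ddt|\Delta q|\le K_0|\Delta\dot u|+K_1|\Delta\dot w|_W+\ell\,(|\Delta x|+|\Delta w|_W).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{not} and \eqref{speed}, the right-hand side is at least $|\Delta B|+|\dot\xi_1||\Delta p|$. We bound the left-hand side by this quantity, using \eqref{vel}.

Where $q_1>q_2$, we have $\dot\xi_2=0$ and
$$
\ddt|\Delta q|=\Delta B-\scal{p_1,\dot\xi_1}\le|\Delta B|-c|\Delta\dot\xi|.
$$
The case $q_1<q_2$ is symmetric. Where $q_1=q_2$, the derivative of $|\Delta q|$ vanishes a.\,e. There either both velocities are zero, or $q_1=q_2=1$ and
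$$
|\Delta\dot\xi|\le\frac{|\Delta B|}{|p_2|}+B_1\Big|\frac{p_1}{|p_1|^2}-\frac{p_2}{|p_2|^2}\Big|
=\frac{|\Delta B|}{|p_2|}+\frac{B_1|\Delta p|}{|p_1||p_2|}
\le\frac{|\Delta B|+|\dot\xi_1||\Delta p|}{c}.
$$
This covers all cases.
\end{proof}

\begin{corollary}\label{c1}
In Theorem \ref{t2}, let the $L^1$-norms of $\dot u_1$ and $\dot w_1$ be at most $R$. Then $\int_0^T|\Delta\dot\xi|\dd t\le C(R)D$, where $C(R)$ depends only on $R$ and the constants of Hypothesis \ref{h2}, and
$$
D=|\Delta x^0|+|\Delta w(0)|_W+\int_0^T(|\Delta\dot u|+|\Delta\dot w|_W)\dd t.
$$
\end{corollary}

\begin{proof}
Put $V(t)=\int_0^t|\Delta\dot\xi|\dd\tau$. We have $|\Delta x|+|\Delta w|_W\le D+V$ and $|\Delta q(0)|\le K_0|\Delta x^0|+K_1|\Delta w(0)|_W$. Integrating \eqref{est} gives
$$
cV(t)\le\max\{K_0,K_1\}D+\int_0^t\ell\,(D+V)\dd\tau,
$$
and Gronwall's lemma concludes the proof.
\end{proof}

\section{Existence and state-dependent constraints}\label{imp}

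So far $r>0$ was arbitrary and the solutions were given. We now check that they exist. A vector $v$ is a \emph{proximal normal} to a closed set $Z$ at $y\in Z$ if, for some $M\ge0$, we have $\scal{v,z-y}\le M|z-y|^2$ for all $z\in Z$. The set is \emph{$r$-prox-regular} if one can always take $M=|v|/(2r)$. See \cite[Theorem 4.1]{prt} for equivalent definitions and \cite{ant} for general criteria for sublevel sets.

We use the unperturbed case of \cite[Theorem 1]{et}. Let $E(t)\subset X$ be nonempty, closed and $r$-prox-regular, and let the Hausdorff distance between $E(t)$ and $E(s)$ be at most $|\theta(t)-\theta(s)|$ for an absolutely continuous real function $\theta$. Then each point of $E(0)$ is the initial value of exactly one absolutely continuous $\xi$ such that $\xi(t)\in E(t)$ for all $t$ and $-\dot\xi(t)$ is a proximal normal to $E(t)$ at $\xi(t)$ a.\,e.

\begin{proposition}\label{pe}
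Under Hypothesis \ref{h1}, the sets $Z(w)$ are $c/(2\lambda)$-prox-regular. For any $r$ for which they are all $r$-prox-regular, problem \eqref{p1}--\eqref{p2} has exactly one solution for each triple of data, and this solution does not depend on $r$.
\end{proposition}

\begin{proof}
As in the proof of Lemma \ref{lv}, a nonzero proximal normal occurs only on $\Sigma$ and is a positive multiple of $\nabla_xG$. The first claim therefore follows from \eqref{semi} and (i). Condition \eqref{p2} then says exactly that $-\dot\xi(t)$ is a proximal normal to $E(t)=u(t)-Z(w(t))$ at $\xi(t)$. By Lemma \ref{lh}, the quoted theorem applies with $\dot\theta=|\dot u|+(L/c)|\dot w|_W$.
\end{proof}

Fix such an $r$. The state-dependent problem consists of \eqref{p1}--\eqref{p2} and
\begin{equation}\label{p3}
w(t)=g(t,u(t),\xi(t)).
\end{equation}
We recover \cite[Theorem 4.4, Corollary 4.5]{kmr} under the same assumptions on $g$.

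\begin{hyp}\label{h3}
The function $g:[0,T]\times X\times X\to W$ is continuous and has partial derivatives $\partial_tg$, $\partial_ug$, $\partial_\xi g$. For a.\,e. $t$, these are bounded by $a(t)$, $\omega$, $\gamma$ and are Lipschitz in $(u,\xi)$ with constants $b(t)$, $C_u$, $C_\xi$, respectively. Here $a,b\in L^1(0,T)$ and $\delta:=K_1\gamma/c<1$.
\end{hyp}

\begin{theorem}\label{t3}
Assume Hypotheses \ref{h2} and \ref{h3}. For all $u\in W^{1,1}(0,T;X)$ and $x^0\in Z(g(0,u(0),u(0)-x^0))$, problem \eqref{p1}--\eqref{p2}, \eqref{p3} has exactly one solution. For each $R>0$ there is $K(R)$ such that any two solutions with $\int_0^T|\dot u_1|\dd t\le R$ satisfy
$$
\int_0^T|\Delta\dot\xi|\dd t\le K(R)D,\qquad D:=|\Delta x^0|+|\Delta u(0)|+\int_0^T|\Delta\dot u|\dd t.
$$
\end{theorem}

\begin{proof}
For $\eta\in W^{1,1}(0,T;X)$ with $\eta(0)=u(0)-x^0$, let $\xi=\mathcal S\eta$ solve \eqref{p1}--\eqref{p2} with $w=g(\cdot,u,\eta)$. By \eqref{speed}, $|\dot\xi|\le h+\delta|\dot\eta|$, where $h=|\dot u|+(K_1/c)(a+\omega|\dot u|)$. Let $\Omega$ be the nonempty closed set of those $\eta$ for which $|\dot\eta|\le h/(1-\delta)$ a.\,e. It is invariant under $\mathcal S$ and contains every fixed point.

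For two pairs $(u_i,x_i^0)$, take $\eta_i\in\Omega_i$ and $\xi_i=\mathcal S_i\eta_i$. Put $V(t)=\int_0^t|\Delta\dot\xi|\dd\tau$ and $H(t)=\int_0^t|\Delta\dot\eta|\dd\tau$. With $C$ denoting constants that depend only on the hypotheses, we have
\begin{align*}
&\ell\le C(a+|\dot u_1|),\qquad|\Delta q(0)|\le CD,\qquad|\Delta x|+|\Delta w|_W\le C(D+V+H),\\
&|\Delta\dot w|_W\le\omega|\Delta\dot u|+\gamma|\Delta\dot\eta|+(b+C_u|\dot u_1|+C_\xi|\dot\eta_1|)(2D+H).
\end{align*}
Integrating \eqref{est}, we obtain, with $m=C(a+b+|\dot u_1|)$,
$$
V(t)\le CD+\delta H(t)+\int_0^tm\,(D+V+H)\dd\tau.
$$
Let $\ve=(1-\delta)/3$ and $\|f\|=\max_t|f(t)|\exp(-\ve^{-1}\int_0^tm\dd\tau)$. The operator $f\mapsto\int_0^{\,\cdot}mf\dd\tau$ has norm at most $\ve$, so
$$
(1-\ve)\|V\|\le(C+\ve)D+(1-2\ve)\|H\|.
$$
For $D=0$, this makes $\mathcal S$ a contraction of $\Omega$ in a metric equivalent to that of $W^{1,1}$. Banach's theorem gives existence and uniqueness. For two fixed points we have $H=V$, hence $\ve\|V\|\le(C+\ve)D$, which gives the estimate.
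\end{proof}

\end{document}
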